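# Streaming Transducers over Terms: Equivalence is Ackermann-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word is a term in one variable built from unary symbols, and concatenation is substitution for that variable. We study streaming transducers whose variables hold terms in one variable over symbols of arbitrary arity, with no restriction on copying. We prove that their equivalence problem is decidable and Ackermann-complete. Decidability comes from a faithful representation of terms by 2×2 integer matrices, in which substitution is matrix product and every symbol acts by a polynomial map. Hardness holds for word inputs and a single binary symbol.

Two consequences concern the equivalence of deterministic macro tree transducers, open since 1980. The problem has no primitive recursive algorithm, even for total transducers with one parameter. It is decidable for one-parameter transducers in which the parameter is passed on in every recursive call. We also show that a second pass over the input makes equivalence of our model undecidable.

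## 1 Introduction

Regular string functions can be described by MSO transductions, by deterministic two-way transducers, and by streaming string transducers (SST) that copy their variables a bounded number of times [1, 10]. Dartois, Jecker and Reynier [8] gave direct translations between the machine models and showed that these translations preserve aperiodicity. Under bounded copying, therefore, a two-way head can be traded for variables. Equivalence is decidable, and it is in PSPACE for copyless SST [2].

Much less is known when copying is unbounded. Equivalence of copyful SST is the equivalence problem for HDT0L systems [15], which is decidable [7]. The best known upper bound is Ackermannian [4], and no comparable lower bound is known. Decidability extends to tree inputs and to outputs in a free group [24]. These results encode words by matrices and apply Hilbert's basis theorem.

The next step is to let variables hold terms with parameters, combined by substitution. This gives the macro tree transducers (MTT) [12]. Whether equivalence of deterministic MTT is decidable was asked by Engelfriet in 1980 [9] and remains open; see the survey [17]. It is decidable for transducers without parameters [13], of linear size increase [11], or with monadic output [17], and for separated transducers without nested calls [6, 18].

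The difficulty appears when nested calls and copying of parameters are both unbounded. The usual encodings of trees then turn substitution into composition of polynomials, and automata with that operation have an undecidable equivalence problem [5]. Some restricted uses of substitution are handled in [21]. As for lower bounds, the ones we know for MTT are elementary. The Ackermann-hardness of polynomial automata [4] applies when outputs are compared by their number of leaves, not when they are compared as trees.

In this work we settle decidability and complexity for a model that has both features. A *term transducer* is an SST whose variables hold terms in one variable y. Its updates may build new nodes and may substitute one term for all the leaves of another. With unary symbols only, it is exactly a copyful SST. Table 1 summarizes the results.

| Model | Previously known | This paper |
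|---|---|---|
| Copyful SST | in Ackermann [4] | unchanged |
| Outputs in a free group | decidable [24] | Ackermann-complete (Corollary 10) |
| Term transducers | none known to us | Ackermann-complete (Theorem 9) |
| Strict MTT (Section 6) | none known to us | Ackermann-complete (Theorem 13) |
| Deterministic MTT | open | Ackermann-hard (Theorem 12) |
| Term transducers, two passes | none known to us | undecidable (Theorem 14) |

*Table 1. The equivalence problem under unbounded copying.*

Two new ideas are involved. The first is a matrix representation of terms (Section 3). Terms in one variable form a free monoid, a fact used in [23] to decide equalities in recursive programs. There, the relevant irreducible terms can be read off the program. A term transducer can create infinitely many of them, since f(s,t) is a new irreducible term followed by the longest common suffix of s and t. We avoid computing this suffix by recording the fraction st⁻¹ in a matrix group.

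The second idea is a pair of terms that are equal exactly when *one of* two equalities holds (Section 5). It lets the output remember that a test has failed at some point. Multiplication by zero plays this role in the lower bound of [4], whose outline we follow.

We do not settle decidability for general MTT, nor the complexity for copyful SST. Section 8 explains where our arguments stop.

## 2 Definitions

### 2.1 Words, Terms and Transducers

A *ranked alphabet* is a finite set of symbols with arities. Inputs are trees over a ranked alphabet Σ. We identify the word a₁…aₙ with the tree aₙ(…a₁(e)…), where e is a constant. Reading this tree bottom-up is reading the word from left to right.

**Transducers.** An *algebra* is a set with finitely many operations, and an *expression* is built from these operations and from variables. A *transducer* over an algebra is a tuple T = (Σ, Q, 𝒳, δ, ρ, F), where Q and 𝒳 are finite sets of states and variables. For each a ∈ Σ of arity r and each tuple q̄ ∈ Qʳ:

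- δ(a, q̄) is a state;
- for each X ∈ 𝒳, the *update* ρ(a, q̄, X) is an expression in the variables Y⁽ⁱ⁾, for Y ∈ 𝒳 and 1 ≤ i ≤ r.

The output function F maps some of the states to expressions in the variables of 𝒳.

The transducer assigns a state and a valuation of 𝒳 to every input tree, bottom-up. In an update, Y⁽ⁱ⁾ denotes the value of Y at the i-th child. If the root has state q and F(q) is defined, then T(t) is the value of F(q) at the root.

Two transducers are *equivalent* if they define the same partial function. On words, we write updates as simultaneous assignments, and variables that are not mentioned keep their value. The update at e is the initial valuation.

**Term transducers.** Let Δ be a ranked alphabet whose symbols have arity at least 1. Let 𝒯_Δ be the set of terms over Δ in which every leaf is the variable y. Its operations are:

- the constant y;
- the constructor (t₁,…,t_r) ↦ f(t₁,…,t_r), for each f ∈ Δ;
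- the product s·t, obtained by replacing every leaf of s by t.

The product is associative, with neutral element y. A *term transducer* is a transducer over 𝒯_Δ. If all symbols are unary, then 𝒯_Δ is the free monoid Δ*, and term transducers on words are the SST of [8] without a bound on copying.

**Example 1.** Let f be binary and put d = f(y,y). Then dⁿ is the complete binary tree of height n. Starting from X = d, the update X := X·X produces after n letters a tree of height 2ⁿ, whose size is doubly exponential in n. The update X := f(X·X, y) produces unbalanced trees, none of which is a product of two terms different from y.

**Macro tree transducers.** In a total deterministic MTT, each state q has a number k ≥ 0 of parameters, and the initial state has none. For each state q and each input symbol a there is one rule

  q(a(x₁,…,x_r), y₁,…,y_k) → ζ.

The right-hand side ζ is built from output symbols, which may be constants, from y₁,…,y_k, and from *calls* q′(xᵢ, ζ₁,…,ζ_l).

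The term ⟦q⟧(a(t₁,…,t_r)) is obtained by evaluating ζ. A call evaluates to ⟦q′⟧(tᵢ) with the values of ζ₁,…,ζ_l substituted for its parameters. The output on t is ⟦q₀⟧(t), where q₀ is the initial state. With *regular look-ahead*, the choice of the rule may also depend on the states that a deterministic bottom-up automaton reaches on t₁,…,t_r.

### 2.2 Ackermannian Complexity

The class *Ackermann* consists of the problems solvable in time Ack(p(n)), where Ack is the Ackermann function and p is primitive recursive. Completeness is with respect to primitive recursive many-one reductions [20]. The class is closed under complement, and a problem that is hard for it has no primitive recursive algorithm.

A sequence e₀, e₁, … in ℕᵐ is *bad* if there are no i < j with eᵢ ≤ eⱼ componentwise.

**Theorem 2 ([14], see also [20]).** *Let ℓ(m,n) be the maximal length of a bad sequence in ℕᵐ in which the entries of eⱼ are at most n^(2^j). Then ℓ(m,n) ≤ Ack(p(m+n)) for a primitive recursive p. For fixed m, ℓ(m,n) is bounded by a primitive recursive function of n.*

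A *reset system* has finitely many control states and finitely many counters with values in ℕ. Each transition increments, decrements or resets one counter. A decrement can be executed only if the counter is positive.

**Theorem 3 ([22]).** *It is Ackermann-hard to decide whether a reset system, started in a state p₀ with all counters zero, can reach a given state p_f.*

## 3 A Matrix Representation of Terms

We extend the classical embedding of free monoids into SL₂(ℤ) to all of 𝒯_Δ. A map on matrices is *polynomial* if the entries of its value are polynomials with integer coefficients in the entries of its arguments.

**Theorem 4.** *There are an injective map φ: 𝒯_Δ → SL₂(ℤ) and polynomial maps f̂, for f ∈ Δ, computable from Δ, such that*

  *φ(y) = I,  φ(s·t) = φ(s)φ(t),  φ(f(t₁,…,t_r)) = f̂(φ(t₁),…,φ(t_r)).*

We use the matrices

$$L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\text{for which}\qquad L^n=\begin{pmatrix}1&n\\0&1\end{pmatrix}.$$

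Let SL₂(ℕ) be the set of matrices in SL₂(ℤ) with nonnegative entries.

**Lemma 5.** *Let n ∈ ℕ and M ∈ SL₂(ℕ). The matrix LⁿRM lies in SL₂(ℕ), differs from I, and determines n and M.*

*Proof.* Let r₁, r₂ be the rows of M, and let s₁, s₂ ≥ 1 be the sums of their entries. The rows of LⁿRM are r₁ + n(r₁+r₂) and r₁+r₂.

The second row has sum at least 2, so the matrix is not I. Since s₁ < s₁+s₂, the integer n is the quotient in the Euclidean division of the first row sum by the second. Knowing n, we recover M. ∎

*Proof of Theorem 4.* The polynomial 2x²+x is injective from ℤ to ℕ, and (x+z)²+x is injective from ℕ² to ℕ. Composing them gives, for each k, an injective polynomial map π_k: ℤᵏ → ℕ, with π₀ = 0.

Number the symbols of Δ from 0 to |Δ|−1. For a symbol f with number i and arity r, put

  N_f(G₁,…,G_{r−1}) = i + |Δ|·π_{4(r−1)}(entries of G₁,…,G_{r−1}).

This natural number determines f and all the matrices Gⱼ. Define

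$$\hat f(M_1,\dots,M_r)=L^{\,N_f(M_1M_r^{-1},\ \dots,\ M_{r-1}M_r^{-1})}\;R\;M_r .$$

Inversion in SL₂(ℤ) is linear in the entries, and Lⁿ is affine in n. Hence f̂ is polynomial.

The fractions MⱼM_r⁻¹ do not change when all arguments are multiplied on the right by the same P ∈ SL₂(ℤ). Therefore

  f̂(M₁P,…,M_rP) = f̂(M₁,…,M_r)·P.  (1)

Define φ by the first and third equations of the theorem. By induction, φ(t) ∈ SL₂(ℕ) for every term t.

We prove φ(s·t) = φ(s)φ(t) by induction on s. The case s = y is clear. If s = f(s₁,…,s_r), then s·t = f(s₁·t,…,s_r·t). The induction hypothesis and (1) give

  φ(s·t) = f̂(φ(s₁)φ(t),…,φ(s_r)φ(t)) = φ(s)φ(t).

We prove injectivity by induction on s as well. Suppose φ(s) = φ(t). If one of the two terms is y, then so is the other, by Lemma 5. Otherwise write s = f(s₁,…,s_r) and t = g(t₁,…,t_k).

By Lemma 5, the two exponents of L are equal and φ(s_r) = φ(t_k). Equality of the exponents gives f = g, so r = k, and it gives φ(sⱼ)φ(s_r)⁻¹ = φ(tⱼ)φ(t_r)⁻¹ for all j < r. Hence φ(sⱼ) = φ(tⱼ) for all j ≤ r, and s = t by induction. ∎

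By Theorem 4, an equation between expressions over 𝒯_Δ amounts to four polynomial equations in the entries of the unknowns. Hilbert's basis theorem then extends Ehrenfeucht's compactness property [16] from words to terms.

**Corollary 6.** *Every system of equations over 𝒯_Δ in finitely many unknowns has the same solutions as one of its finite subsystems.*

## 4 From Term Transducers to Polynomial Transducers

A *polynomial transducer* is a transducer over the ring ℤ, whose output we allow to be a tuple of integers. Equivalence of polynomial transducers is decidable [24], and it is in Ackermann for word inputs [4]. We need the latter bound for tree inputs. We obtain it by applying the argument of [4] to one branch of a smallest counterexample.

**Theorem 7.** *Equivalence of polynomial transducers is in Ackermann. It is primitive recursive for a fixed number of variables. The same bounds hold for term transducers.*

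*Proof.* By Theorem 4, we may replace each variable of a term transducer by the four entries of its image under φ. Updates and outputs become polynomial, and equivalence is preserved because φ is injective. It thus suffices to treat polynomial transducers.

Run the two transducers in parallel. Let Q = {1,…,|Q|} be the set of pairs of states, and let m be the total number of variables. Equality of the domains is checked on the reachable pairs of states, so assume that it holds.

For each state in which the outputs are defined, the sum of the squared differences of the output components is a polynomial in m variables. It vanishes exactly when the two outputs agree. Choose D ≥ max(2, |Q|) that bounds the degrees of these polynomials and of all updates.

Suppose that the transducers differ, and let t be a smallest tree on which they do. Consider a branch of t. Let t₀ = t, t₁, …, t_h be the subtrees rooted along it, and write t = Cⱼ[tⱼ]. Let qⱼ and vⱼ ∈ ℤᵐ be the state and the valuation reached on tⱼ.

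Now run the transducers on the context Cⱼ, starting at its hole with state qⱼ and a symbolic valuation x. The resulting sum of squared differences is a polynomial pⱼ(x). The subtrees that hang off the branch contribute only constants, so deg pⱼ ≤ D^(j+1). Moreover,

  pⱼ(vⱼ) ≠ 0,  and  pᵢ(vⱼ) = 0 whenever i < j and qᵢ = qⱼ.  (2)

The first statement says that t is a counterexample. The second holds because Cᵢ[tⱼ] is in the domain and is smaller than t.

Fix a monomial order that refines total degree. Inductively, let rⱼ ∈ ℚ[x] be a remainder of pⱼ on division by the polynomials rᵢ with i < j and qᵢ = qⱼ. These rᵢ lie in the ideal generated by the pᵢ with i < j and qᵢ = qⱼ. By (2), they all vanish at vⱼ. Hence rⱼ(vⱼ) = pⱼ(vⱼ) ≠ 0, and rⱼ is nonzero.

Division does not increase the degree. Also, the leading monomial of rⱼ is not divisible by that of any rᵢ with i < j and qᵢ = qⱼ. Writing eⱼ ∈ ℕᵐ for its exponent vector, we see that

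  (qⱼ, |Q|−qⱼ, eⱼ),  for 0 ≤ j ≤ h,

is a bad sequence in ℕ^(m+2). The entries of its j-th element are at most D^(j+1) ≤ D^(2^j).

Thus t has height less than ℓ(m+2, D). It suffices to test all input trees up to that height, which takes time elementary in the height and in the size of the transducers. Theorem 2 gives both bounds. ∎

## 5 From Reset Systems to Term Transducers

Let Δ consist of one binary symbol f, and recall that d = f(y,y).

**Lemma 8.** *Let i, j ∈ ℕ and u, v ∈ 𝒯_Δ. The terms*

  *A = dⁱ·f(dʲ·u, dʲ·v)  and  B = dʲ·f(dⁱ·u, dⁱ·v)*

*are equal if and only if i = j or u = v.*

*Proof.* Each of A and B is a complete binary tree of height n = i+j+1 in which every leaf has been replaced by u or by v. Consider an address b₁…bₙ ∈ {1,2}ⁿ. The subterm of A at this address is u if b_{i+1} = 1, and v otherwise. The subterm of B is determined in the same way by b_{j+1}.

So A = B if i = j or u = v. If i ≠ j, choose an address with b_{i+1} = 1 and b_{j+1} = 2. There A has the subterm u and B has the subterm v, so A = B forces u = v. ∎

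We reserve two variables U and V. For expressions G and H whose values are powers of d, let test(G,H) denote the simultaneous assignment

  U := G·f(H·U, H·V),  V := H·f(G·U, G·V).

By Lemma 8, U and V differ after this assignment exactly when they differed before it and G ≠ H.

**Theorem 9.** *Equivalence of term transducers is Ackermann-complete. It is already Ackermann-hard for word inputs and one binary output symbol.*

*Proof.* The upper bound is Theorem 7. For the lower bound, take a reset system with states p₀ and p_f. The input alphabet is its set of transitions.

The finite control checks that the input is a path from p₀ in the control graph, and remembers the last state of this path. It moves to a sink if the check fails.

Besides U and V, there are two variables I_c and D_c for each counter c. Initially V = d, and all other variables equal y. The updates depend only on the letter read:

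| Transition | Update |
|---|---|
| increment c | I_c := I_c·d |
| reset c | I_c := y,  D_c := y |
| decrement c | test(I_c, D_c),  D_c := D_c·d |

At all times I_c = dⁱ and D_c = dʲ, where i and j count the increments and decrements of c since its last reset.

Call a word *executable* if its counter operations can be performed in order, starting from zero counters. We claim that U ≠ V after reading w if and only if w is executable. We argue by induction on w. The claim holds for the empty word.

Suppose that w is not executable. Then U = V, and this equality persists under every update. No extension of w is executable either.

Suppose that w is executable. Then U ≠ V, and each counter c has the value i − j ≥ 0. Increments and resets are always possible, and they leave U and V unchanged. A decrement of c is possible exactly when i ≠ j. By Lemma 8, this is exactly when U and V remain different. The claim follows.

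Let T₁ output U, and let T₂ output V, when the control is in p_f. Both are undefined in the other states. They are inequivalent exactly when some executable path leads from p₀ to p_f. Theorem 3 concludes the proof. ∎

The same scheme determines the complexity of the problem for free groups, which was shown decidable in [24]. Here the operations are the product and the constants of the group.

**Corollary 10.** *Equivalence of transducers over the free group on two generators is Ackermann-complete, already for word inputs.*

*Proof.* The group embeds in SL₂(ℤ), so Theorem 7 gives the upper bound.

For the lower bound, let a and b be the generators. For each counter, maintain aⁿ and a⁻ⁿ, where n = i − j as above. Also maintain an element W, initially b, together with its inverse. At a decrement, replace W by WaⁿW⁻¹a⁻ⁿ and update W⁻¹ accordingly.

For n ≠ 0, the elements that commute with aⁿ are the powers of a. The element W is always either b or a commutator, so it is a power of a only if it is trivial. Hence the new W is nontrivial exactly when the old one is nontrivial and n ≠ 0.

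As before, W ≠ 1 exactly on executable words. We compare the output W with the output 1 in state p_f. ∎

## 6 From Macro Tree Transducers to Term Transducers and Back

An MTT is *strict* if every state has at most one parameter, and every rule of a state with a parameter y satisfies the following two conditions:

1. y occurs in the right-hand side;
2. every call has the form q′(xᵢ, ζ), where y occurs in ζ.

The rules of states without a parameter are unrestricted. Calls may be nested, the parameter may be copied, and constants may occur in all rules. In particular, every total deterministic top-down tree transducer is strict.

Constants are the only obstacle to applying Theorem 7. We remove them by distinguishing small and large ground terms, an idea used in [23] for a similar purpose.

**Theorem 11.** *Given two strict MTT with regular look-ahead, one can construct two term transducers that are equivalent if and only if the MTT are.*

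*Proof.* Let S be the finite set of subterms of right-hand sides, in either transducer, that contain no call and no parameter. It is closed under subterms. Call a term *small* if it belongs to S, and *large* otherwise. Terms containing y are large.

Call a term u *proper* if it contains y and all its ground subterms are small. We first observe that ⟦q⟧(t) is proper for every state q with a parameter and every input t.

This follows by induction on t. In a rule of q, a subexpression without y contains no call, by condition 2, so it is small. A subexpression with y evaluates to a proper term, by induction on the subexpression. Indeed, proper terms are closed under substitution for y, and under applying a symbol to proper and small arguments, at least one of them proper. By condition 1, the whole right-hand side is of this second kind.

*Encoding large terms.* For an output symbol f of arity r and a pattern κ ∈ (S ∪ {∗})ʳ, introduce a symbol f_κ. Its arity is the number of stars in κ, or 1 if there is no star.

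We define the *code* ⌈t⌉ of a large term t, starting with ⌈y⌉ = y. For t = f(t₁,…,t_r), let κ list the small arguments of t and have a star at each large argument. If the large arguments are u₁,…,u_l, put

  ⌈t⌉ = f_κ(⌈u₁⌉,…,⌈u_l⌉) if l ≥ 1,  and  ⌈t⌉ = f_κ(y) if l = 0.

Codes are terms whose leaves are all y, and a large term can be recovered from its code. Furthermore,

  if u is proper and t is large, then u[y←t] is large and ⌈u[y←t]⌉ = ⌈u⌉·⌈t⌉.  (3)

To see this, note that a subterm of u containing y contains t after the substitution. It is therefore large, since S is closed under subterms. The other subterms of u are small and do not change. So every pattern in u is preserved, and none of these patterns is free of stars. Induction on u gives (3).

*The transducer.* Fix one of the two MTT. We give it the following *slots*, each of which has a value on an input tree t:

- a slot q for each state without a parameter, with value ⟦q⟧(t);
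- a slot (q,s) for each state with a parameter and each s ∈ S ∪ {y}, with value ⟦q⟧(t)[y←s].

The control state of the term transducer records the look-ahead state. For each slot, it also records the value if it is small, and otherwise the fact that it is large. There is one variable per slot. It holds the code of the value if the value is large, and y otherwise.

To update a slot, take the applicable rule, replace y by s if the slot is (q,s), and process the right-hand side bottom-up. For each subexpression, the control states of the children yield either its small value or an expression for its code:

- The leaf y has code y.
- For f(ζ₁,…,ζ_r), the pattern κ is known. If κ has no star, we can tell whether the value is in S. Whenever the value is large, we use the definition of the code.
- For a call q′(xᵢ), use the slot q′ of the i-th child.
- For a call q′(xᵢ, ζ) where ζ has a small value s′, use the slot (q′,s′) of the i-th child.
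- For a call q′(xᵢ, ζ) where ζ is large with code E, the value is large by (3). Its code is X⁽ⁱ⁾·E, where X is the variable of the slot (q′,y).

Finally, let $ be a fresh unary symbol. The transducer outputs the code of $(⟦q₀⟧(t)), which is always a large term. Both MTT use the same injective encoding, so equivalence is preserved. ∎

Conversely, the transducers of Theorem 9 can be written as MTT, without look-ahead.

**Theorem 12.** *Equivalence of total deterministic MTT is Ackermann-hard. This holds for strict MTT without look-ahead, with word inputs, and with one binary symbol and one constant as output alphabet.*

*Proof.* Start from the construction in the proof of Theorem 9. The MTT has a state (p,X) with one parameter for each control state p of the reset system and each variable X.

Given a control state p′, we translate an expression E, applied to a right-hand side ζ, as follows:

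  tr(y, ζ) = ζ,
  tr(Y, ζ) = (p′,Y)(x, ζ),
  tr(f(E₁,E₂), ζ) = f(tr(E₁,ζ), tr(E₂,ζ)),
  tr(E₁·E₂, ζ) = tr(E₁, tr(E₂,ζ)).

If the transition τ leads from p′ to p, and E is the update of X on τ, the rule is

  (p,X)(τ(x), y) → tr(E, y).

If τ does not end in p, the right-hand side is y. On the input constant e, the right-hand side is f(y,y) for the state (p₀,V), and y for all other states. These rules are strict.

An induction on w shows three facts:

1. The terms ⟦(p,I_c)⟧(w) and ⟦(p,D_c)⟧(w) are powers of d.
2. If w is a path from p₀ to p, then ⟦(p,X)⟧(w) is the value of X after w in the proof of Theorem 9.
3. Otherwise ⟦(p,U)⟧(w) = ⟦(p,V)⟧(w).

For the third fact, both terms are y if w is empty or if its last transition does not end in p. In the remaining case, w = w′τ with τ leading from p′ to p, and w′ is not a path from p₀ to p′. The equality then holds for w′ and p′ by induction, and it is preserved by the first fact and Lemma 8.

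Add an initial state whose rules are those of (p_f,U), with y replaced by an output constant. A second MTT is obtained in the same way from (p_f,V). Replacing y by a constant is injective on 𝒯_Δ. So the two MTT differ exactly when p_f is reachable. ∎

Theorems 7, 11 and 12 together give the following result.

**Theorem 13.** *Equivalence of strict MTT, with or without regular look-ahead, is Ackermann-complete.*

## 7 From One Pass to Two

For regular functions, two-way reading can be removed effectively [1, 8]. This fails for term transducers, even when the only preprocessing is w ↦ w#w, a function realized by an aperiodic two-way transducer.

**Theorem 14.** *Given two term transducers T₁ and T₂ on words, it is undecidable whether T₁(w#w) = T₂(w#w) for all words w not containing #.*

*Proof.* It is undecidable whether a two-counter machine has a run from p₀ to p_f that starts and ends with both counters zero [19]. Replace each zero test by a reset, as in the classical undecidability proof for reachability in reset nets [3].

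Consider a run w of the resulting reset system, with i increments and j decrements in total. The difference i − j is the sum of the final counter values and of all the values erased by resets. Hence 0 ≤ i − j ≤ |w|. Moreover, i = j exactly when w is a run of the two-counter machine that ends with both counters zero.

Before the symbol #, the transducers act as in Theorem 9. They also compute I = dⁱ and D = dʲ in two further variables, and they hold d in a variable Z.

After #, the control state is frozen, and every letter triggers the update

  test(I, D·Z),  Z := Z·d.

So the second pass compares i with j+1, …, j+|w|. By Lemma 8, U ≠ V at the end exactly when w is executable and i − j ∉ {1,…,|w|}. This means that w is executable and i = j.

As before, T₁ outputs U and T₂ outputs V when the control state is p_f. They differ on some word w#w exactly when the two-counter machine has the required run. ∎

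## 8 Perspectives

Any algorithm for the equivalence of deterministic MTT must have at least Ackermannian complexity, but whether one exists is still open. The first case beyond Theorem 13 has one parameter and allows calls that do not receive it. A stored term may then contain arbitrarily large ground subterms. Substitution changes some leaves and leaves the others fixed, so the fractions in the definition of f̂ are no longer preserved and identity (1) does not apply. The same obstacle arises with two parameters.

In the other direction, it is natural to ask whether the lower bound survives when all symbols are unary, that is, for copyful SST. Lemma 8 plugs the current values of U and V into all the leaves of a stored counter, and a word has only one leaf. For free groups, commutators provide a substitute. We know of no substitute in free monoids.
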